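# Steady state and metastability of many-server queues with queueing-time dependent service

Claude

*Autonomous unpublished manuscript*

**Abstract.** Customers who have waited longer often need longer service. With many servers, this feedback can make a lightly loaded regime and a congested regime both self-sustaining, and a fluid model cannot tell which one is seen in steady state. We answer this question for the first-come first-served queue with Poisson arrivals, $c$ servers and a general service time distribution that depends on the queueing time. The main assumption is that a customer who starts later does not, in distribution, finish earlier. For all but countably many loads, the stationary queueing time converges as $c\to\infty$ to a constant, which we identify by an entropy minimization. When slowdown makes the queue unstable, the same minimization gives the exponentially long time for which it nevertheless works well. For the $M/M/c$ queue with a delay threshold we solve the minimization in closed form. With abandonment, this yields the exact load at which the steady state jumps to the congested regime.

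## 1. Introduction

Patients whose admission to intensive care is delayed tend to stay longer [4]. They keep others waiting, who then also stay longer. Selen, Adan, Kulkarni and van Leeuwaarden [15] call this the snowball effect. It raises two questions for anyone who staffs a large system. How long can the system run before the snowball starts? And if it can recover, which regime prevails in the long run?

The aim of this paper is to answer both questions for general service times. Let $\lambda$ be the arrival rate per server, and let $m(w)$ be the mean server time used by a customer who is offered a wait $w$. A constant wait $w>0$ can persist only if $\lambda m(w)=1$, and the wait $0$ can persist if $\lambda m(0)<1$. There may be many such equilibria. We prove three results.

- Theorem 1 shows that the stationary queueing time concentrates on one equilibrium, and says which one. It needs no densities, no continuity in $w$ and no moments beyond the first.
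- Theorem 2 gives the logarithmic asymptotics of the time until an unstable system with slowdown collapses.
- Theorem 3 evaluates both answers explicitly for the threshold model.

Exact results for several servers concern exponential service. D'Auria, Adan, Bekker and Kulkarni [5], whose paper is our starting point, compute the stationary queueing time for fixed $c$ when the service rate switches at a delay threshold $k$. The case $k=0$ is treated in [15], where a bimodal stationary distribution is observed numerically under abandonment. Chan, Farias and Escobar [4] give bounds on the workload. Dong, Feldman and Yom-Tov [7] analyze bistability when all servers react at once to the current congestion; see also [6]. Their process is a birth-and-death chain. In our model each server remembers the wait of its own customer, and there is no such reduction.

For general distributions, Wu, Bassamboo and Perry [16, 17] use stationary fluid approximations and relate delay dependence to dependence between service and patience. Moyal and Perry [13] ask for many-server limit theorems for the latter. Yu and Perry [18] obtain them at critical load for perfectly correlated exponential times, and [9] treats a last-come first-served system. Even without dependence, the steady-state limit theorem of [2] assumes a unique fluid equilibrium. Puhalskii [14] uses quasipotentials for moderate deviations of the ordinary many-server queue. We know of no earlier result that selects among several equilibria when service depends on the customer's own delay.

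The selection rule has the form of the tree formula of Freidlin and Wentzell [8]. Their theorems do not apply directly, because our state is infinite dimensional, the dynamics may be discontinuous, and the recurrent fluid orbits are unknown. We use monotonicity instead. The guiding idea, that oscillations of a monotone system cannot attract, goes back to Hirsch [10]; Jiang, Sheng and Wang [11] develop it for cooperative diffusions. Here it takes the form of a time change (Lemma 6). A slight increase of the arrival rate turns a single visit to a level into a permanent stay there, at no extra cost.

Section 2 describes the model and Section 3 defines the transition costs. Section 4 contains the general limit theorems. Section 5 solves the threshold model, and Section 6 gives two numerical examples. The proofs are in Appendix A.

## 2. Model and state description

There are $c$ servers, the discipline is first-come first-served, and arrivals are Poisson with rate $c\lambda$. Let $W(t)$ be the virtual queueing time (VQT). A customer who finds VQT $w$ occupies a server for a time distributed as $S_w$, independently of the past. Abandonment is included by setting this time to zero. Put $m(w)=E S_w$. We always assume the following.

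**(M)** The variable $w+S_w$ is stochastically nondecreasing in $w$. The function $m$ is finite, and bounded away from zero on bounded sets.

For the steady state we add a stability condition.

**(S)** All $S_w$ are stochastically bounded by one integrable variable $S^*$, and $\lambda<\bar\lambda:=1/\limsup_{w\to\infty}m(w)$.

Condition (M) holds for every *slowdown*, meaning that $S_w$ is stochastically nondecreasing with $0<m(w)<\infty$. It survives if $S_w$ is replaced by $\min\{S_w,(D-w)^+\}$, where $D$ is an independent unbounded deadline on the sojourn time. If $ED<\infty$, then (S) also holds, for every $\lambda$. Section 5 gives a model with abandonment from the queue only. Condition (M) excludes abrupt speedups, such as the case $\mu_2>\mu_1$ of [5], and it restricts the rate of abandonment from the queue.

Let $\phi(w,u)$, $0<u<1$, be the quantile function of $w+S_w$. It is nondecreasing in $w$. We represent customers as the points $(a,u)$ of a Poisson process on $\mathbb R\times(0,1)$ with intensity $c\lambda\,da\,du$. Customer $(a,u)$ releases her server at time $a+\phi(W(a-),u)$. For a set $B$, let $|B|$ be its Lebesgue measure and $\Pi(B)$ its number of points divided by $c$. We often use
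$$h_x(y)=E(x+S_x-y)^+=\big|\{a\le t:\ a+\phi(x,u)>t+y\}\big| .$$
This function is nondecreasing in $x$ and tends to $0$ as $y\to\infty$. Also $h_x(x)=m(x)$.

The state is the Kiefer–Wolfowitz workload vector [12], written as a tail function. For $y\ge0$, let $\xi_t(y)$ be the fraction of servers committed beyond time $t+y$ by customers who have arrived by time $t$. Then $W(t)>y$ if and only if $\xi_t(y)=1$. An arrival replaces the smallest workload $w$ by $\phi(w,u)$. Hence, for $s\le t$,
$$\xi_t(y)=\min\Big\{1,\ \xi_s(t-s+y)+\Pi\{s<a\le t:\ a+\phi(W(a-),u)>t+y\}\Big\}. \tag{1}$$

**Lemma 1.** *Under (S), the process $\xi$ has a unique stationary distribution for each $c$. In stationarity, $\sup_c E\,\xi(y)\to0$ as $y\to\infty$.*

*Proof.* This follows from a balance of the work above level $y$; see the Appendix. ∎

We write $W_c^\lambda$ for the stationary VQT.

## 3. Limiting distribution: equilibria and transition costs

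Call $\lambda$ *regular* if there are points $0\le e_1\le b_1<e_2<b_2<\dots<b_{n-1}<e_n$, with $n\ge1$, such that:

- $\lambda m>1$ on $[0,e_1)$ and on each $(b_i,e_{i+1})$;
- $\lambda m<1$ on each $(e_i,b_i)$, where $b_n=\infty$;
- $\lambda m(0)<1$ if $e_1=0$, and $e_1<b_1$ otherwise.

The $e_i$ are the stable equilibria.

**Lemma 2.** *Almost every $\lambda\in(0,\bar\lambda)$ is regular. For regular $\lambda$, we have $\lambda m(e_i)=1$ whenever $e_i>0$.*

*Proof.* Since $w+m(w)$ is nondecreasing, $m$ has locally bounded variation and jumps only upward. This gives the second claim. Fill in the jumps to get a continuous curve. By Banach's indicatrix theorem, it meets almost every level finitely often over each bounded interval. Only countably many levels are local extreme values or equal $m(0)$. Every remaining level $1/\lambda>1/\bar\lambda$ gives a regular $\lambda$. ∎

To move between equilibria, the input must behave atypically. Let $\ell(x)=x\log x-x+1$. A *path* is a pair $(f,v)$ of nonnegative Borel functions with the following properties.

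- The function $f(a,u)$, which multiplies the intensity of customers, has finite entropy $H(f)=\iint\ell(f)\,da\,du$.
- The function $v(t)$, $t\in\mathbb R$, is a bounded trajectory of the VQT. It is constant near $-\infty$ and near $+\infty$. These constants are its *initial* and *final levels*.

Write $f[B]=\iint_B f$. The customers who are still in service when the arrival at time $t$ is due to start have mass $\lambda N(t)$, where
$$N(t)=f\big[a<t:\ a+\phi(v(a),u)>t+v(t)\big].$$
The path is an *ascent at rate $\lambda$* if $\lambda N(t)\ge1$ whenever $v(t)>0$. It is a *descent at rate $\lambda$* if $\lambda N(t)\le1$ for all $t$. Its *cost* is $\lambda H(f)$. Define
$$A^\uparrow_\lambda(x,z)=\inf\{\lambda H(f):\text{ ascents with initial level}\le x\text{ and final level}>z\},$$
$$A^\downarrow_\lambda(x,z)=\inf\{\lambda H(f):\text{ descents with initial level}\ge x\text{ and final level}<z\}.$$
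For regular $\lambda$, put
$$A_{ij}=A^\uparrow_\lambda(e_i,e_{j-1})\quad(i<j),\qquad A_{ij}=A^\downarrow_\lambda(e_i,e_{j+1})\quad(i>j).$$
Thus $A_{ij}$ is the cost of going from $e_i$ to the basin of $e_j$ or beyond.

**Lemma 3.**

*(a) $A^\uparrow_\lambda(x,z)$ is nonincreasing in $\lambda$.*

*(b) For regular $\lambda$, all $A_{ij}$ are positive and finite.*

*(c) Let an ascent at rate $\lambda$ have final level $y$, and suppose $\inf_{[y,y']}\lambda m>1$. Then there is an ascent with the same $f$, the same initial level, and final level $y'$. The same holds for descents when $\sup_{[y',y]}\lambda m<1$.*

*Proof.* See the Appendix. ∎

## 4. Solution in the many-server limit

### 4.1. Limiting distribution

For regular $\lambda$, define
$$U_i=\min_{\mathcal T}\sum_{(j\to l)\in\mathcal T}A_{jl},$$
where $\mathcal T$ runs over the spanning trees of $\{1,\dots,n\}$ with all edges directed towards $i$. For $n=2$ this gives $U_1=A_{21}$ and $U_2=A_{12}$.

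**Theorem 1.** *Assume (M) and (S). There is a nondecreasing function $w_*$ on $(0,\bar\lambda)$ such that, at each of its continuity points,*
$$W_c^\lambda\to w_*(\lambda)\quad\text{in probability as }c\to\infty .$$
*If $\lambda$ is regular and $i_*$ minimizes $U_i$, then*
$$P(W_c^\alpha\le e_{i_*})\to1\quad(0<\alpha<\lambda),\qquad P(W_c^\alpha\ge e_{i_*})\to1\quad(\lambda<\alpha<\bar\lambda). \tag{2}$$
*In particular, for almost every $\lambda$ the minimizer is unique and $w_*(\lambda)=e_{i_*}$.*

*Proof.* We bound the queue on each side by a process on $\{1,\dots,n\}$ and compare that process with a monotone Markov chain; see the Appendix. ∎

### 4.2. Time to collapse

Under slowdown without abandonment, the queue cannot clear a large backlog if $\lambda m(\infty)>1$. The next result shows how long a large system operates before this matters. Let $\tau(K)$ be the first time at which $W>K$, starting from the empty system.

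**Theorem 2.** *Consider any slowdown, and let $1/m(\infty)<\lambda<1/m(0)$, where $m(\infty)=\infty$ is allowed. The function $A(\lambda)=A^\uparrow_\lambda(0,0)$ is positive, finite and nonincreasing on this interval. At each continuity point, and for every sufficiently large $K$,*
$$c^{-1}\log\tau(K)\to A(\lambda)\quad\text{in probability}.$$
*Moreover, $\sup_{t\le e^{ca}}P(W(t)>0)\to0$ for every $a<A(\lambda)$.*

*Proof.* This uses the same estimates as Theorem 1; see the Appendix. ∎

## 5. Special cases

We now take the threshold model of [5]. A customer with queueing time at most $k\ge0$ is of class 1 and has exponential service with rate $\mu_1$. The others are of class 2 and have rate $\mu_2<\mu_1$.

We also allow independent patience times with tail $\bar F$, where $\bar F(0)=1$ and $e^{\mu_2w}\bar F(w)$ is nondecreasing. This says that the hazard rate of patience is at most $\mu_2$, and it includes $\bar F\equiv1$. Write $\mu(w)$ for the service rate. For $w\le y$,
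$$P(w+S_w>y)=\bar F(w)e^{-\mu(w)(y-w)},$$
which is nondecreasing in $w$. So (M) holds, and $m(w)=\bar F(w)/\mu(w)$.

The interesting range is $\mu_2<\Lambda<\mu_1$, where $\Lambda=\lambda\bar F(k)$. When a fraction $x$ of the servers holds class 2 customers, the service rate per server is $R(x)=(1-x)\mu_1+x\mu_2$. Let $x_*$ solve $R(x_*)=\Lambda$, and put $\rho=\min\{1,\lambda/\mu_1\}$. Define
$$q_1(x)=\log\Big(1+\frac{(R(x)-\Lambda)^2}{4\Lambda\mu_1(1-x)}\Big),\qquad q_2(x)=\log\Big(1+\frac{(R(x)-\Lambda)^2}{4\Lambda\mu_2x}\Big),$$
$$I^\uparrow(\lambda)=(\rho-1-\log\rho)+\int_0^k(\mu_1-\lambda\bar F(w))^+dw+\int_0^{x_*}q_1(x)\,dx,$$
$$I^\downarrow(\lambda)=\int_k^\infty(\lambda\bar F(w)-\mu_2)^+dw+\int_{x_*}^1q_2(x)\,dx .$$

**Theorem 3.** *Let $\mu_2<\Lambda<\mu_1$.*

*(a) If $\bar F\equiv1$, then $A(\lambda)=I^\uparrow(\lambda)$. In particular, Theorem 2 holds for every $\lambda\in(\mu_2,\mu_1)$.*

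*(b) If $\bar F$ decreases strictly to zero, then $\lambda$ is regular with equilibria $e_i=\inf\{w\ge0:\lambda\bar F(w)\le\mu_i\}$, $i=1,2$. Moreover, $A_{12}=I^\uparrow(\lambda)$ and $A_{21}=I^\downarrow(\lambda)$.*

*Proof.* Explicit paths give the upper bounds on the costs, and exponential supermartingales give the lower bounds; see the Appendix. ∎

**Corollary 1.** *In case (b), the equation $I^\uparrow(\lambda)=I^\downarrow(\lambda)$ has exactly one root $\lambda_*$ in the range $\mu_2<\Lambda<\mu_1$. In this range, $W_c^\lambda\to e_1$ in probability for $\lambda<\lambda_*$, and $W_c^\lambda\to e_2$ for $\lambda>\lambda_*$.*

*Proof.* Both functions are continuous and positive. The function $I^\uparrow$ decreases strictly and tends to $0$ as $\Lambda\uparrow\mu_1$. The function $I^\downarrow$ increases strictly and tends to $0$ as $\Lambda\downarrow\mu_2$. Since $e_1$ and $e_2$ are continuous in $\lambda$, the claim follows from (2). ∎

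**Remark 1.** The three terms of $I^\uparrow$ describe the cheapest way to start the snowball. First the servers fill. Then the VQT climbs to $k$. Finally it stays just above $k$ until a fraction $x_*$ of the servers holds slow customers. The first two terms are those of the ordinary $M/M/c+G$ queue [3]. The integrals of $q_1$ and $q_2$ appear because a customer keeps the rate she was given. They have no counterpart when the servers react instantly.

## 6. Numerical insights

Take $\mu_1=1$ and $\mu_2=1/2$.

First let $\lambda=3/4$, without abandonment. This exceeds the stability limit by one half. Theorem 3 gives $I^\uparrow\approx0.0377+0.25k+0.0040$. For $k=1/4$, the exponent $cI^\uparrow$ is about $10$ with $100$ servers and about $21$ with $200$. The theorem does not determine the prefactor of $e^{cI^\uparrow}$.

Next let $k=0$ and $\bar F(w)=e^{-w/2}$, an instance of the abandonment model in [15]. There are two stable equilibria for every $\lambda\in(1/2,1)$. Corollary 1 gives $\lambda_*\approx0.697$. At this load the limiting VQT jumps from $0$ to about $0.66$, and the fraction of customers who abandon jumps from $0$ to about $28\%$. Just below $\lambda_*$, about $30\%$ of the servers are idle.

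## Appendix A. Proofs

**Proof of Lemma 1.** Choose $\gamma>0$ and $K_0$ with $\lambda m\le1-\gamma$ on $[K_0,\infty)$, and let $r(y)=E(S^*-y)^+$. Start empty, and let $\bar E$ denote expectation averaged over $[0,T]$.

The nonnegative process $\int_y^\infty\xi_t$ decreases at rate $\xi_t(y)$. At an arrival it jumps by $((\phi(W,u)-y)^+-(W-y)^+)/c$. Hence
$$\bar E\xi(y)\le\lambda\bar E[m(W);W>y]+\lambda\bar E[r(y-W);W\le y].$$
For $y\ge K_0$, the first term on the right is at most $(1-\gamma)\bar E\xi(y)$. Averaging over $y\in[K_0,K_0+K]$ gives
$$\gamma\,\bar E\xi(K_0+K)\le\frac\lambda K\int_0^Kr(y)\,dy .$$
The right side tends to $0$ as $K\to\infty$, uniformly in $c$ and $T$.

For fixed $c$, take $y$ with $\bar E\xi(y)\le1/(2c)$. Then $\xi_t(y)=0$ with average probability at least $1/2$. From such a state the system is empty $y$ time units later with probability at least $e^{-c\lambda y}$. So the regeneration cycles at the empty state have finite mean. This gives a stationary distribution, which inherits the bound. It is unique because the empty state is accessible from every state. ∎

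We collect some facts about paths. Young's inequality gives $\gamma|f-1|\le\ell(f)+e^\gamma-1-\gamma$ for all $\gamma>0$. Taking $\gamma$ large or small yields two uniform statements.

- **(E1)** If $H(f)$ is bounded and $|B|$ is small, then $f[B]$ is small.
- **(E2)** If $|B|$ is bounded and $\iint_B\ell(f)$ is small, then $\iint_B|f-1|$ is small.

Let a path have final level $y$. Split the customers at a large fixed arrival time, and apply (E1) before it and (E2) after it. We get
$$f[a<t:\ a+\phi(v(a),u)>t+y']\to h_y(y')\quad\text{as }t\to\infty,\text{ uniformly in }y'\ge0. \tag{3}$$
In particular $N(t)\to m(y)$. So a positive final level of an ascent satisfies $\lambda m(y)\ge1$, and the final level of a descent satisfies $\lambda m(y)\le1$.

For $\theta>0$, put
$$N_\theta(t)=f\big[a<t:\ \phi(v(a),u)>v(t)+(t-a)/\theta\big].$$
*Compressing by $\theta$* means passing to $f(\theta a,u)$ and $v(\theta t)$. This has the effect
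$$H\mapsto H/\theta,\qquad N(t)\mapsto N_\theta(\theta t)/\theta. \tag{4}$$

**Proof of Lemma 3.** (a) For $\theta>1$ we have $N_\theta\ge N$. By (4), compression turns an ascent at rate $\lambda$ into an ascent at rate $\theta\lambda$ with the same cost.

(b) Let $i<j$. Fix $z\in(e_{j-1},b_{j-1})$, or $z=0$ if this interval is empty. Then $\lambda m(z)<1$, and every admissible ascent ends above $z$. Let $t_0=\inf\{t:v(t)>z\}$ and
$$B=\{a<t_0:\ a+\phi(z,u)>t_0+z\}.$$
The ascent condition at times $t\to t_0$ with $v(t)>z$ gives $\lambda f[B]\ge1$. Since $|B|=m(z)$, Jensen's inequality gives
$$\lambda H(f)\ge\lambda m(z)-1-\log(\lambda m(z))>0 .$$
For $i>j$, take $z\in(b_j,e_{j+1})$ and $t_0=\inf\{t:v(t)<z\}$. Now $\lambda f[B]\le1<\lambda m(z)$, and the same bound follows.

For a finite-cost ascent, take any $y$ with $\lambda m(y)>1$. The variables $S_w$, $w\le y$, are dominated by $y+S_y$ and have means bounded away from zero. So some $\delta>0$ satisfies $P(S_w>2\delta)\ge\delta$ for all $w\le y$. Put $v(t)=\min\{t^+,y\}$. Let $f=1+1/(\lambda\delta^2)$ for $a\in[-\delta,t_1]$ and $f=1$ elsewhere. On $[0,t_1]$, the arrivals of the last $\delta$ time units already give $\lambda N\ge1$. Afterwards $\lambda N\ge\lambda E\min\{S_y,t_1-y\}\ge1$, if $t_1$ is large.

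For a finite-cost descent, take $y<e_2$ with $\lambda m(y)<1$. Let $f=0$ on $[0,t_1]$ and $f=1$ elsewhere. Let $v=e_n$ before $t_1$ and $v=y$ afterwards. Then $N\le m(e_n)$ before $t_1$ and $N\le m(y)+h_{e_n}(t_1)$ afterwards. This suffices for large $t_1$.

(c) Raise the level from $y$ to $y+\delta$ from a late time on. By (3), from that time on $N\ge h_y(y+\delta)-\delta\ge m(y)-2\delta$. So the path remains an ascent for small $\delta$, and finitely many steps reach $y'$. For descents, use $h_y(y-\delta)=m(y)+\delta$. ∎

From now on **the queue has arrival rate $c\alpha$**, and $\lambda$ is a reference rate. Fix $\theta>1$ and a small $\eta>0$ with $1-10\eta\ge1/\theta$. Then also $1+10\eta\le\theta$. Define the sets of states
$$D^+(x)=\{\xi\le\alpha h_x+4\eta\},\qquad D^-(x)=\{\xi\ge\min(1,\alpha h_x-4\eta)\},\qquad C_K=\{\xi(K)\le\eta\}.$$
On $C_K$ we have $W\le K$. Lemmas 4–6 do not use the lower bound on $m$ in (M).

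**Lemma 4.** *Assume (S) at rate $\alpha$, and let $\eta$ be small enough. For all $K_1,M>0$ there is a $K$ with the following property. Uniformly over initial states with $\xi_0(K_1)\le\eta/2$, the process stays in $C_K$ during $[0,e^{cM}]$ with probability tending to one.*

*Proof.* Choose $\gamma>0$ and $K_0\ge K_1$ with $\alpha m\le1-\gamma$ on $[K_0,\infty)$, and let $\eta<\gamma/4$. Let $s(u)$ be the quantile function of $S^*$. For a constant $b\ge1$, call a customer long if $s(u)>b$, and short otherwise.

For integers $i\ge0$ and $j\ge1$, let $cX_{ij}$ be the total service time of the short customers who arrive in $(i,i+j]$ and find $W\ge K_0$. Let
$$Y_{ij}=\int\min\{s(u)/j,1\}\,\mathbf 1\{s(u)>b,\ i-2j-s(u)<a\le i+j\}\,d\Pi .$$
The integrand is at most one, and $EY_{ij}\le4\alpha E[S^*;S^*>b]$. By Chernoff's bound, $P(Y_{ij}>\eta/2)\le e^{-3cM}$ for all $i,j$ once $b$ is large.

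The sum $cX_{ij}$ has jumps at most $b$ and compensator at most $(1-\gamma)cj$. The exponential martingale inequality gives $P(X_{ij}>(1-\gamma/2)j)\le e^{-3cM}$ for $j\ge j_0$, where $j_0$ does not depend on $c$. By a union bound, we may assume that none of these events occurs for $i,j\le2e^{cM}$.

Let $K'\ge2K_0+2j_0+2$. Suppose $W$ first exceeds $K'$ at a time $t\le e^{cM}$, and let $t_0=\sup\{s<t:W(s)\le K_0\}$. Throughout $[t_0+K_0,t+K']$, all servers work on customers who arrived by time $t$. Let $j$ be the length of this interval rounded up, and let $i=\lfloor t_0\rfloor$. Then $t\le i+j$ and $K'\le2j$. The work per server done in the interval has four sources:

- the initial customers give at most $\eta j/2$;
- the short customers who arrived by $t_0$ finish by $t_0+K_0+b$, and give at most $b$;
- the later short customers give at most $X_{ij}$;
- the long customers are served within $[a,a+K'+s(u)]$, and give at most $jY_{ij}$.

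Hence $j-1\le b+(1-\gamma/2+\eta)j$, which is impossible for large $K'$. So $W\le K'$ throughout. By (1), $\xi_t(K'+b)\le\eta/2+Y_{\lfloor t\rfloor,1}\le\eta$. Take $K=K'+b$. ∎

**Lemma 5.** *Let $(f,v)$ have initial level $x$ and final level $y$, and fix $K$. There is a $T_0$ such that, for every fixed $t\ge T_0$, the following events have probability at least $e^{-c\alpha H(f)-o(c)}$, uniformly in the stated initial conditions.*

*(i) For an ascent at rate $\alpha/\theta$ and $\xi_0\in D^-(x)$: the event that $W\ge y$ on $[T_0,t]$ and $\xi_t\in D^-(y)$.*

*(ii) For a descent at rate $\theta\alpha$ and $\xi_0\in D^+(x)\cap C_K$: the event that $W\le y$ on $[T_0,t]$ and $\xi_t\in D^+(y)$.*

*If also $f=1$ and $v$ is constant, the inequality for $W$ holds on all of $[0,t]$ with probability tending to one.*

*Proof.* By (E2), replacing $f$ by $1$ in the distant past changes $\alpha N$ by at most $\eta$, uniformly in time. After a shift we may therefore assume that $f=1$ and $v=x$ at nonpositive times. In case (i) we then have $\alpha N\ge1+9\eta$ where $v>0$. In case (ii) we have $\alpha N\le1-9\eta$.

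Let $\tilde P$ give the customers in $(0,t]$ the intensity $c\alpha f$. Let $\mathcal G$ be the event that $|\Pi(B)-\alpha f[B]|\le\eta$ for all sets
$$B=\{0<a\le s:\ a+\phi(v(a),u)>s'\},\qquad s\le t,\ s'\in\mathbb R .$$
The bivariate Glivenko–Cantelli theorem gives $\tilde P(\mathcal G)\to1$. The relative entropy of $\tilde P$ with respect to $P$ is at most $c\alpha H(f)$. Therefore
$$\log P(\mathcal G)\ge-\frac{c\alpha H(f)+\log2}{\tilde P(\mathcal G)} .$$

Work on $\mathcal G$, in case (i). Suppose each customer arriving at a time $a<s$ found VQT at least $v(a)$. The contribution of $a\le0$ to $N(s)$ is $h_x(s+v(s))$. So, if $v(s)>0$, equation (1) gives
$$\xi_{s-}(v(s))\ge\min\{1,\alpha N(s)-5\eta\}=1 .$$
Induction over arrivals shows that $W\ge v$ on $[0,t]$. In case (ii) the same induction gives $\xi_{s}(v(s))\le\alpha N(s)+5\eta<1$, also just before arrivals. So $W\le v$.

Inserting these bounds in (1) and using (3) gives the claim about $\xi_t$ for large $t$. In case (ii), the initial state contributes at most $\eta$ once $t\ge K$. If $f=1$, then $\tilde P=P$, which proves the last assertion. ∎

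The next lemma is the main estimate. To stay out of $D^\pm(z)$ for a long time, the input must pay for a complete transition past $z$.

**Lemma 6.** *Fix $x,z,K,M$. For all large integers $T$ and every fixed integer $t_0\ge0$, the following holds. Let $\mathcal E^\pm$ be the event that $\xi$ stays in $C_K$ on $[0,t_0+T]$ and is outside $D^\pm(z)$ at all integer times in $(t_0,t_0+T]$.*

*(i) Let $\alpha=\theta^{-3}\lambda$, and suppose $x=0$ or $\lambda m(x)\ge1$. Uniformly in $\xi_0\in D^+(x)$,*
$$P(\mathcal E^+)\le\exp\big(-c\min\{M,\theta^{-2}A^\uparrow_\lambda(x,z)\}+o(c)\big).$$

*(ii) Let $\alpha=\theta^{3}\lambda$, and suppose $\lambda m(x)\le1$. Uniformly in $\xi_0\in D^-(x)$,*
$$P(\mathcal E^-)\le\exp\big(-c\min\{M,\theta^{2}A^\downarrow_\lambda(x,z)\}+o(c)\big).$$

*If $\lambda m<1$ on $(z,\infty)$ in case (i), or $\lambda m>1$ on $[0,z)$ in case (ii), the bound $e^{-cM+o(c)}$ holds uniformly over all initial states.*

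*Proof.* Enlarging $K$ enlarges the events. So assume that $K$ is a positive integer with $K\ge x,z$ and $\alpha h_z(K)\le\eta$. Choose three constants, in this order:

- $r>0$ such that $\alpha H(f)\le M$ and $|B|\le2r$ imply $\alpha f[B]\le\eta$, using (E1);
- $\delta$, the reciprocal of an integer, with $2\delta\le(1-1/\theta)r$ and $3\alpha\delta\le\eta$;
- an integer $L\ge2K(K/\delta+2)$ with $h_K((1-1/\theta)L)\le\delta$.

*Step 1: an empirical density.* Let $\Gamma=\{0,\delta,\dots,K\}\cup\{z\}$. On $(0,t_0+T]\times(0,1)$, consider the finite algebra generated by the sets
$$\{a\le j\delta\},\qquad\{a+\phi(w,u)>j\delta\},\qquad w\in\Gamma,\quad0\le j\delta\le t_0+T+3K .$$
Let $f$ be constant on each atom $B$, with $\alpha f[B]=\Pi(B)$, and let $f=1$ elsewhere. Null atoms contain no points and can be ignored. Cramér's theorem for finitely many independent Poisson variables gives
$$P(\alpha H(f)\ge b)\le e^{-cb+o(c)} .$$
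It therefore suffices to bound $H(f)$ from below on $\mathcal E^\pm\cap\{\alpha H(f)\le M\}$. We work on this event.

By the pigeonhole principle and (E2), for large $T$ there is a window $J=[t_1,t_1+2L]\subset[t_0,t_0+T]$ with integer endpoints and
$$\alpha\iint_{J\times(0,1)}|f-1|\le\eta .$$
For $w\in\Gamma$, $0\le y\le K+\delta$ and $t_1+2K\le s\le t_1+2L$, it follows that
$$\Big|\Pi\{s-K<a\le s:\ a+\phi(w,u)>s+y\}-\alpha\big(h_w(y)-h_w(y+K)\big)\Big|\le2\eta. \tag{5}$$
Indeed, rounding the three boundaries of this set to the grid changes its measure by at most $3\delta$.

*Step 2: rounding the trajectory.* Consider case (i). On each grid cell $(t^-,t^+]$ in $(0,t_0+T]$, let $v$ be $\sup_{[t^-,t^+]}W$, rounded up to a multiple of $\delta$. Put $v=x$ at nonpositive times.

If $v(t)>0$, then $W>v(t)-\delta$ somewhere in the closed cell of $t$. By (1) and $\xi_0\in D^+(x)$,
$$1\le4\eta+\alpha f\big[a\le t^+:\ a+\phi(v(a),u)>t^-+v(t)-\delta\big].$$
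Here we used that the part of this set with $a>0$ belongs to the algebra. Removing the strip $t-r<a\le t^+$ loses at most $\eta$. For $t-a\ge r$ we have $t-a-2\delta\ge(t-a)/\theta$. Thus
$$\alpha N_\theta(t)\ge1-5\eta\qquad\text{whenever }t>0\text{ and }v(t)>0. \tag{6}$$

*Step 3: a level that can be sustained.* Suppose $W\le z$ during the last $K$ time units of $J$. Then (1), (5) and membership of $C_K$ put the state in $D^+(z)$ at the end of $J$. This is excluded, so $v>z$ at some time in this stretch.

Starting from that time, look back over $2K$ time units and move to a point with a larger value of $v$, if there is one. Repeat. After at most $K/\delta$ moves we reach a time $t_2\ge t_1+L$ with
$$y:=v(t_2)>z,\qquad v\le y\ \text{ on }[t_2-2K,t_2].$$
At some time $s$ in the closed cell of $t_2$ we have $\xi_s(y-\delta)=1$. By (1) and (5), $1\le3\eta+\alpha h_y(y-\delta)$. Hence
$$\alpha m(y)\ge1-4\eta .$$
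In particular $\lambda m(y)>1$. This step did not use $\xi_0\in D^+(x)$, so it proves the final assertion in case (i).

*Step 4: the time change.* Replace $f$ by $1$ after time $t_1$. This does not increase $H$. By (6), we still have $\alpha N_\theta(t)\ge1-6\eta\ge1/\theta$ for $0<t\le t_2$ with $v(t)>0$.

Let $\bar v=v$ up to $t_1$, let $\bar v=y$ after $t_2$, and put
$$\bar v(t)=\max\{v(s):\ t\le s\le\min(t_2,\ t_1+\theta(t-t_1))\},\qquad t_1<t\le t_2 .$$
Write $\bar N_\theta$ for the function $N_\theta$ of the path $(f,\bar v)$. We claim that
$$\alpha\bar N_\theta(t)\ge\theta^{-2}\qquad\text{whenever }\bar v(t)>0. \tag{7}$$

For $t\le0$, this holds because $\bar N_\theta(t)=\theta m(x)$. For $0<t\le t_1$, it follows from (6).

For $t_1<t\le t_2$, let the maximum be attained at $s$. Let $\psi$ be the identity up to $t_1$ and linear afterwards, with $\psi(t)=s$. Its slope lies in $[1,\theta]$. For $a\le t$,
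$$\bar v(a)\ge v(\psi(a)),\qquad t-a\le s-\psi(a),\qquad f(\psi(a),u)=f(a,u).$$
Changing variables gives $\bar N_\theta(t)\ge N_\theta(s)/\theta$, as required.

Finally, $\bar v\ge y$ from time $t_1+(t_2-t_1)/\theta$ on. So for $t>t_2$,
$$\alpha\bar N_\theta(t)\ge\alpha E\min\{S_y,(1-1/\theta)L\}\ge1-5\eta .$$
This proves (7).

By (4) and (7), compressing $(f,\bar v)$ by $\theta$ gives an ascent at rate $\lambda=\theta^3\alpha$ from $x$ to $y>z$. Hence $A^\uparrow_\lambda(x,z)\le\theta^2\alpha H(f)$, which proves (i).

*Step 5: case (ii).* Now let $v$ be the infimum of $W$ over each closed cell, rounded down to the grid. Somewhere in the closed cell of $t$ we have $\xi(v(t)+\delta)<1$. So
$$1\ge\alpha f\big[a\le t^-:\ a+\phi(v(a),u)>t^++v(t)+\delta\big]-4\eta .$$
Since $\theta(t-a)\ge t-a+2\delta$ for $t-a\ge r$, this gives $\alpha N_{1/\theta}(t)\le1+5\eta$.

If $W\ge z$ during the last $K$ units of $J$, then (1), (5) and $\alpha h_z(K)\le\eta$ put the state in $D^-(z)$. So we can argue as in Step 3. We find $t_2\ge t_1+L$ with $y:=v(t_2)<z$ and $v\ge y$ on $[t_2-2K,t_2]$. Then (1) and (5) give $\alpha m(y)\le1+4\eta$. In particular $\lambda m(y)<1$, which proves the final assertion.

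Replace $f$ by $1$ after $t_1$, and let $t_3=t_1+\theta(t_2-t_1)$. Let $\bar v=v$ up to $t_1$, let $\bar v=y$ after $t_3$, and put
$$\bar v(t)=\min\{v(s):\ t_1+(t-t_1)/\theta\le s\le\min(t,t_2)\},\qquad t_1<t\le t_3 .$$
Up to $t_1$ we have $\alpha\bar N_{1/\theta}\le\theta^2$, using $\lambda m(x)\le1$ for $t\le0$. On $(t_1,t_3]$, the change of variables of Step 4 has slope in $[1/\theta,1]$ and gives $\alpha\bar N_{1/\theta}\le\theta(1+6\eta)\le\theta^2$.

For $t>t_3$, the customers after $t_2$ contribute at most $\alpha m(y)$, since $\bar v\le y$ there. The earlier ones lie in a set of measure at most $h_K((\theta-1)L)\le\delta$, and contribute at most $\eta$. So $\alpha\bar N_{1/\theta}\le\theta^2$ everywhere.

Compressing by $1/\theta$ gives a descent at rate $\lambda=\theta^{-3}\alpha$ from $x$ to $y<z$. Its cost is at most $\theta^{-2}\alpha H(f)$, which proves (ii). ∎

**Lemma 7.** *Let $\lambda$ be regular, let $i_*$ minimize $U_i$, and let $0<\kappa_1<\kappa_2$. For each $c$, let $(Z_l)$ be an adapted process on $\{1,\dots,n\}$. Suppose that, uniformly on $\{Z_l=i\}$ and in $l$,*
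$$P(Z_{l+1}\ge j\mid\mathcal F_l)\le e^{-c\kappa_2A_{ij}+o(c)}\quad(j>i),$$
$$P(Z_{l+1}\le j\mid\mathcal F_l)\ge e^{-c\kappa_1A_{ij}-o(c)}\quad(j<i).$$
*If $M>\kappa_2\max A_{ij}$ and $L_c=\lceil e^{cM}\rceil$, then $L_c^{-1}\sum_{l<L_c}P(Z_l>i_*)\to0$. The same holds with the order of the states reversed.*

*Proof.* Assume $n\ge2$. Fix $\kappa\in(\kappa_1,\kappa_2)$, and let $Q$ be the generator with rates $Q_{ij}=e^{-c\kappa A_{ij}}$.

By the Markov chain tree formula [8, Chapter 6], the stationary probability $\pi_i$ is proportional to the sum, over trees directed towards $i$, of the products of the rates. Hence $\pi_{i_*}\ge p$ for some $p>0$ independent of $c$.

By definition, $A_{ij}$ does not increase when $i$ moves towards $j$, or $j$ towards $i$. Give each $j$ a Poisson clock of rate one with uniform marks. At a ring, send to $j$ all states $i$ for which $Q_{ij}$ exceeds the mark. Together with $j$, these states form an interval, so the construction preserves order. All states merge at state $1$ at rate at least $e^{-c\kappa\max A_{ij}}$.

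Let $g=\mathbf 1_{\{i>i_*\}}$. It follows that $\chi=\int_0^\infty(e^{tQ}g-\pi g)\,dt$ is nondecreasing and has oscillation at most $e^{c\kappa\max A_{ij}}$. It satisfies $Q\chi=\pi g-g$.

Write $Q\chi(i)=d_i^+-d_i^-$, where $d_i^\pm\ge0$ come from the upward and downward jumps. Summation by parts gives
$$d_i^+\ge\sum_{j>i}(\chi_j-\chi_{j-1})Q_{ij},\qquad d_i^-\le n\sum_{j<i}(\chi_{j+1}-\chi_j)Q_{ij}.$$
Since all $A_{ij}>0$, for large $c$ the drift of $\chi(Z_l)$ at $i$ is at most $\epsilon_cd_i^+-d_i^-$, where $\epsilon_c\to0$. For $i>i_*$, this is at most $Q\chi(i)\le-p$. For $i\le i_*$, it is at most $\epsilon_cQ\chi(i)\le\epsilon_c$. Summing the drifts over $l<L_c$ proves the claim. ∎

**Proof of Theorem 1.** Let $\lambda$ be regular and $\alpha=\theta^{-3}\lambda$. Run the queue in stationarity and fix $\epsilon>0$. By Lemma 1, some $K_1$ satisfies $P(\xi_0(K_1)>\eta/2)\le\epsilon$ for all $c$. Take a positive $M>\theta^2\max A_{ij}$, and take $K$ from Lemma 4 with $2M$ in place of $M$.

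For each $j<i$, choose a descent admissible for $A_{ij}$ with cost at most $\theta^{1/2}A_{ij}$. Its final level $y$ satisfies $y<e_{j+1}$ and $\lambda m(y)\le1$. So, if $y>e_j$, then $\lambda m\le1$ on $[e_j,y]$. The path is also a descent at rate $\theta\alpha<\lambda$. By Lemma 3(c), at this rate we may assume $y\le e_j$.

Choose an integer $T$ large enough for Lemma 5 with these paths. Take it also large enough for Lemma 6(i) with $2M$ and all $x,z\in\{e_1,\dots,e_n\}$.

We divide time into cycles. Period $j$ of a cycle is the interval $(jT,(j+1)T]$ after its start, for $j=1,\dots,n$. The cycle ends, with label $j$, at the first integer time that lies in some period $j$ and has $\xi\in D^+(e_j)$. We declare a breakdown if the process leaves $C_K$, or if a cycle passes through all periods without ending. From a breakdown on, all labels are set to $1$. Let $Z_0,Z_1,\dots$ be the labels.

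Lemma 6(i) bounds the probability that the label rises to $j$ or above, since period $j-1$ must then have failed. Lemma 5(ii) bounds from below the probability that it falls to $j$ or below. So Lemma 7 applies, with $\kappa_1=\theta^{-5/2}$ and $\kappa_2=\theta^{-2}$.

By Lemma 4 and the final assertion of Lemma 6, a breakdown in the first $L_c+1$ cycles has probability at most $\epsilon+o(1)$. Without a breakdown, these cycles cover $[0,L_cT]$, and each has length at most $(n+1)T$. By the last assertion of Lemma 5, a cycle that starts with label $i\le i_*$ has $W\le e_{i_*}$ throughout, with probability tending to one. Stationarity now gives
$$P(W_c^\alpha>e_{i_*})=\frac1{L_cT}\,E\int_0^{L_cT}\mathbf 1\{W(t)>e_{i_*}\}\,dt\le\epsilon+o(1).$$
This proves the first half of (2).

For $\alpha=\theta^3\lambda<\bar\lambda$, use the sets $D^-(e_j)$, try the labels in the order $n,\dots,1$, and use label $n$ after a breakdown. For $j>i$, choose an ascent of cost at most $\theta^{1/2}A_{ij}$ and compress it by $\theta^2$. This gives an ascent at rate $\alpha/\theta$ with $\alpha H(f)\le\theta^{3/2}A_{ij}$. By Lemma 3(c), we may assume that it ends at or above $e_j$. Lemmas 5(i) and 6(ii) now allow us to apply the reversed Lemma 7, with $\kappa_1=\theta^{3/2}$ and $\kappa_2=\theta^2$. The second half of (2) follows as before.

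Finally, let $\lambda<\lambda'$ be regular and apply (2) at a rate between them. It shows that every minimizing equilibrium for $\lambda$ is at most every minimizing equilibrium for $\lambda'$. Define $w_*(\alpha)$ as the supremum of the minimizing equilibria over regular $\lambda<\alpha$. Regular rates are dense, so (2) gives the remaining statements. ∎

**Proof of Theorem 2.** The properties of $A$ follow from Lemma 3(a) and the proof of Lemma 3(b). Let the actual rate $\alpha$ be a continuity point, and let $\theta$ be close to one.

*Upper bound on $\tau(K)$.* By (1) and the law of large numbers, from any state the process lies in $D^-(0)$ after a fixed time, with probability tending to one. Take an ascent at rate $\alpha/\theta^2$ from $0$ to a positive level, with cost at most $\theta A(\alpha/\theta^2)$. Compress it by $\theta$. Since $m$ is nondecreasing, Lemma 3(c) extends it above $K$.

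By Lemma 5, from any state the VQT exceeds $K$ within a fixed time with probability at least $\exp(-c\theta^2A(\alpha/\theta^2)-o(c))$. Repeated trials and $\theta\downarrow1$ give the upper bound.

*Lower bound on $\tau(K)$.* Fix $y$ with $\alpha m(y)>1$. Let $K$ be so large that $\alpha E\min\{S_y,K-y\}>1$. Replace $\phi(w,u)$ by $\max\{w,\phi(w\wedge K,u)\}$. This changes nothing up to $\tau(K)$, and it makes (S) hold. It does not increase $\phi$, so it does not decrease the costs of ascents.

Let $0<a<\theta^{-2}A(\theta^3\alpha)$. Use cycles as in the previous proof, with the single target $D^+(0)$. By Lemmas 4 and 6(i), with probability tending to one the process visits $D^+(0)$ in every subinterval of $[0,2e^{ca}]$ of length $2T$. At these visits $W=0$, since $\alpha m(0)+4\eta<1$.

On the other hand, $W>y$ for $K-y$ time units after $\tau(K)$. By the strong Markov property and the uniform law of large numbers, with probability tending to one
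$$\Pi\{t-(K-y)<s\le t:\ s+\phi(y,u)>t+y\}\ge1$$
for all $t\in[\tau(K)+K-y,\tau(K)+2T]$. Then (1) keeps $W>y$ until $\tau(K)+2T$. Hence $P(\tau(K)\le2e^{ca}-2T)\to0$. Letting $\theta\downarrow1$ gives the lower bound.

By Lemma 5, each cycle has $W=0$ throughout with probability tending to one. So the average of $P(W(t)>0)$ over $[e^{ca},2e^{ca}-2T]$ tends to zero, also in the original model. By (M), $W(t)$ is stochastically nondecreasing in $t$ when the system starts empty. This gives the last claim. ∎

**Proof of Theorem 3.** The equilibria are read off from $m=\bar F/\mu$. In case (a) we put $e_1=0$ and consider ascents only. Admissible ascents end above $k$, and admissible descents end at or below $k$.

Put $\zeta(x)=(\Lambda+R(x))/(2\Lambda)$. We will use the identities
$$\mu_1(1-x)e^{q_1(x)}+\mu_2x=\mu_1(1-x)+\mu_2xe^{q_2(x)}=\Lambda\zeta(x)^2,\qquad2\Lambda\zeta(x)=\Lambda+R(x). \tag{8}$$

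*Step 1: upper bounds on the costs.* Consider paths for which the service clock $s=t+v(t)$ is nondecreasing. Multiply the arrival rate of customers who will be served by $\zeta_0(t)$, and the service rate of class $i$ by $\zeta_i(s)$. This defines a density $f$. The mass $x_i$ of class $i$ in service satisfies
$$dx_i=\zeta_0\lambda\bar F(v)\mathbf 1\{\mu(v)=\mu_i\}\,dt-\zeta_i\mu_ix_i\,ds ,$$
and $\lambda N=x_1+x_2$. By the chain rule for relative entropy,
$$\lambda H(f)=\int\lambda\bar F(v)\ell(\zeta_0)\,dt+\sum_{i=1,2}\int\mu_ix_i\ell(\zeta_i)\,ds .$$

Small changes of level are cheap. Setting $\zeta_1=\zeta_2=0$ while $s$ advances by $\epsilon$ and $t$ stands still raises $v$ by $\epsilon$. Setting $\zeta_0=0$ while $t$ advances by $\epsilon$ and $s$ stands still lowers $v$ by $\epsilon$. Both moves preserve the masses and cost $O(\epsilon)$.

The ascent has four phases.

1. If $\rho<1$, take $v=0$, $x_1=\rho+(1-\rho)e^{\mu_1t}$ and $\zeta_0=1/\zeta_1=x_1/\rho$ for $t\le0$. The cost is $\int_\rho^1\log(x/\rho)\,dx=\rho-1-\log\rho$. If $\rho=1$, start at level $e_1$ with $f=1$. In both cases we reach $x_1=1$.
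2. If $e_1<k$, move to $e_1+\epsilon$. Then climb to $k$ with $\zeta_0=1/\zeta_1=\mu_1/(\lambda\bar F(v))$ and $ds=\zeta_0\,dt$. This keeps $x_1=1$ and costs $(\mu_1-\lambda\bar F(v))\,dv$.
3. Move to $k+\epsilon$ and stay there, replacing $\Lambda$ by $\lambda\bar F(k+\epsilon)$ in all formulas. With $x=x_2$, use $\zeta_0=\zeta(x)$, $\zeta_1=e^{q_1(x)}/\zeta(x)$ and $\zeta_2=1/\zeta(x)$. By (8), $x_1+x_2$ stays equal to one and the cost is $q_1(x)\,dx$. Continue until $x=x_*$.
4. Set all multipliers to one. After a further time $t$, the derivative of $x_1+x_2$ is $\mu_1(1-x_*)(e^{-\mu_2t}-e^{-\mu_1t})\ge0$. So the ascent condition holds forever.

As $\epsilon\to0$, the total cost tends to $I^\uparrow(\lambda)$.

The descent starts at $e_2$ with $x_2=1$ and moves to $e_2-\epsilon$. It falls to $k$ with $\zeta_0=1/\zeta_2=\mu_2/(\lambda\bar F(v))$ and $ds=\zeta_0\,dt$, at cost $(\lambda\bar F(v)-\mu_2)|dv|$. It then stays at $k$ with $\zeta_0=\zeta(x)$, $\zeta_1=1/\zeta(x)$ and $\zeta_2=e^{q_2(x)}/\zeta(x)$ until $x=x_*$, at cost $q_2(x)|dx|$. Afterwards all multipliers are one, and $x_1+x_2$ has derivative $\mu_2x_*(e^{-\mu_1t}-e^{-\mu_2t})\le0$. The total cost tends to $I^\downarrow(\lambda)$.

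*Step 2: from paths to probabilities.* We use the Markov description of [1, 5], with each jump of the VQT unfolded into a rise at unit speed. The state is $(w,n_1,n_2)$. Here $n_i$ counts the class $i$ customers who arrived by time $t$ and are in service at time $t+w$. Put $\nu=n_1+n_2$, and let $T_i$ increase $n_i$ by one. Define
$$\mathcal A=-\partial_w+c\alpha\bar F(w)(T_{i(w)}-1),\qquad\mathcal S=\partial_w+\sum_i\mu_in_i(T_i^{-1}-1),$$
where $i(w)$ is the class assigned at VQT $w$. The generator $\mathcal L$ is $\mathcal S$ if $\nu=c$. It is $\mathcal A$ if $\nu=c-1$ and $w>0$. It is $\mathcal A+\mathcal S$ if $\nu<c$ and $w=0$. In Steps 2–4, the quantities $\Lambda,x_*,q_i,\zeta$ are evaluated at the actual rate $\alpha$.

Take an admissible ascent, and assume for now that $k>0$. Run the queue from empty at rate $\alpha=\theta^2\lambda$, with $\theta$ close to one. It enters $D^-(0)$ in bounded time, with probability tending to one. By Lemmas 3(c) and 5 with $f=1$, it then enters $D^-(e_1)$ with probability $e^{-o(c)}$. By Lemma 5, there is a $T_0$ such that, for every fixed $t$, we have $W>k$ on $[T_0,t]$ with probability at least $e^{-c\alpha H(f)-o(c)}$.

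For an admissible descent, take $\alpha=\theta^{-2}\lambda$. Start from $(w_0,0,c)$, where $\alpha\bar F(w_0)=\mu_2$. The workloads are $w_0$ plus independent exponentials of rate $\mu_2$, and $w_0<e_2$. So, for large $K$, the state lies in $D^+(e_2)\cap C_K$ with probability tending to one. Lemma 5 gives $W\le k$ on $[T_0,t]$, with the same lower bound on the probability.

Fix $\bar x\in(0,x_*)$ for the ascent and $\bar x\in(x_*,1)$ for the descent. On the events just described, one class starts no service after time $T_0+k$. Its number of customers in service at time $t$ is dominated by a binomial variable with parameters $c$ and $e^{-\mu_2(t-T_0-k)}$. So, for any $M$ and large $t$, the ratio $n_2/c$ crosses $\bar x$ except on an event of probability $e^{-cM}$.

The jumps of $W$ are exponential with rate at least $c\mu_2$. Hence, outside another event of probability $e^{-cM}$, we have $W\le K'$ on $[0,t]$ for a constant $K'$. The unfolded process then runs for at most $T'=2t+K'$ time units.

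Taking $M>\alpha H(f)$, we conclude that $n_2/c$ crosses $\bar x$ within time $T'$, while $w\le K'$, with probability at least $e^{-c\alpha H(f)-o(c)}$.

We now bound this probability from above. The tool is the maximal inequality for supermartingales: if $\Phi>0$ and $\mathcal L\Phi\le b\Phi$ with $b\ge0$, then $\Phi$ grows by a factor $e^{cI}$ within time $T'$ with probability at most $e^{-cI+bT'}$.

*Step 3: reaching the threshold.* Until $w$ first equals $k$, only one class is present. Take $\Phi=e^{cV}$, where for the ascent and the descent respectively
$$V=\int_0^w(\mu_1-\alpha\bar F)^+-\int_{n_1/c}^1\log^+\frac{\mu_1s}{\alpha\bar F(w)}\,ds,$$
$$V=\int_w^\infty(\alpha\bar F-\mu_2)^++\Big(1-\frac{n_2}c\Big)\log^+\frac{\alpha\bar F(w)}{\mu_2}.$$
The function $\log\bar F$ is Lipschitz, and $\nu\ge c-1$ when $w>0$. On substitution, the terms of order $c$ in $\mathcal L\Phi/\Phi$ cancel, so $\mathcal L\Phi=O(1)\Phi$.

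Thus the threshold is reached with probability at most $e^{-cI_0+O(1)}$. Here $I_0$ is $I^\uparrow(\alpha)$ or $I^\downarrow(\alpha)$ without its last integral. The state is then $(k,c,0)$ or $(k,0,c-1)$, respectively.

*Step 4: changing the mix of classes.* Restart from that state, and stop when $n_2/c$ crosses $\bar x$. For the ascent, put $j=n_2+\mathbf 1\{\nu<c\}$ and
$$g_j=\exp\sum_{0\le i<j}q_1(i/c),\qquad\Phi=g_j\,e^{c\Lambda(\zeta-1)(w-k)}\,\zeta^{-\mathbf 1\{\nu<c\}} .$$
For the descent, put $j=n_2$ and
$$g_j=\exp\sum_{j<i\le c}q_2(i/c),\qquad\Phi=g_j\,e^{c\Lambda(\zeta-1)(w-k)}\,\zeta^{\nu-c} .$$
In both cases $x=j/c$ and $\zeta=\zeta(x)$. We have $\zeta>1$ for the ascent and $\zeta<1$ for the descent. Let $d=(\mu_1-\mu_2)/2$. Raising $j$ by one lowers $c\Lambda(\zeta-1)$ by $d$.

The following computations are needed for $w>0$ in the ascent and for all $w$ in the descent. An arrival multiplies $\Phi$ by at most $\zeta$, so
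$$\frac{\mathcal A\Phi}{c\Phi}\le(\alpha\bar F(w)-\Lambda)(\zeta-1).$$
By (8), for the ascent and the descent respectively,
$$\frac{\mathcal S\Phi}{c\Phi}=\frac{\mu_1(1-x)e^{q_1}}{\zeta}\big(e^{-d(w-k)}-1\big)+O(1/c),\qquad\frac{\mathcal S\Phi}{c\Phi}\le\frac{\mu_2xe^{q_2}}{\zeta}\big(e^{d(w-k)}-1\big).$$
The last bound also uses $n_1\le c-j$ and the fact that $\zeta$ is decreasing.

Call $w>k$ the favorable side for the ascent, and $w\le k$ the favorable side for the descent. Fix a small $\delta>0$, with $\delta<k$ for the ascent. Below, $C$ denotes constants that do not depend on $c$ or $\delta$. On the favorable side and within distance $\delta$ of it, the bounds above give
$$\mathcal L\Phi\le C(c\delta+1)\Phi .$$
Elsewhere, $\mathcal L\Phi\le Cc\Phi$ and $\Phi\le Ce^{-2c\delta'}g_{n_2}$, where $2\delta'=\delta\Lambda|\zeta(\bar x)-1|$.

Let $G$ be the maximum of $1$ and the values of $g_{n_2}$ just after the arrivals so far on the favorable side. On that side $g_{n_2}\le C\Phi$. So $G$ jumps by at most $C\Phi$, at rate at most $c\alpha$.

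On the other side, $g_{n_2}\le CG$. For the ascent, this holds because $n_2$ increases only at arrivals with $w>k$. For the descent, each excursion above $k$ begins with a class 1 arrival that fills the servers. During the excursion $n_1$ does not increase, so $n_2$ stays at least its initial value minus one.

It follows that $\tilde\Phi=\Phi+e^{-c\delta'}G$ satisfies, for large $c$,
$$\mathcal L\tilde\Phi\le C(c\delta+1)\tilde\Phi,\qquad\tilde\Phi\ge e^{-c\delta'}g_{n_2}/C .$$
Its initial value is bounded. Apply the maximal inequality and let $\delta\to0$ after $c\to\infty$. The crossing then has probability at most
$$\exp\Big(-c\int_0^{\bar x}q_1+o(c)\Big)\quad\text{or}\quad\exp\Big(-c\int_{\bar x}^1q_2+o(c)\Big),$$
for the ascent and the descent respectively.

Combine Steps 2–4 by the strong Markov property, and let $\bar x\to x_*$. We obtain $\alpha H(f)\ge I^\uparrow(\alpha)$ for ascents and $\alpha H(f)\ge I^\downarrow(\alpha)$ for descents. Letting $\theta\downarrow1$ gives the required lower bounds on the costs.

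*Step 5: ascents when $k=0$.* Let $(f,v)$ be admissible and let $\theta>1$. By (E1), there is an $r>0$ such that every time strip $B$ of width $r$ has $\lambda f[B]\le1-1/\theta$. Let $0<k'\le(1-1/\theta)r$.

In the model with threshold $k'$, consider the path $(f,\ v+k'\mathbf 1\{v>0\})$. It satisfies $\lambda N_\theta\ge1/\theta$ wherever $v>0$, since $t-a\ge(t-a)/\theta+k'$ for $t-a\ge r$. Compressing it by $\theta$ gives an ascent at rate $\theta^2\lambda$ with cost $\theta\lambda H(f)$. Apply the lower bound for threshold $k'$, then let $k'\to0$ and $\theta\downarrow1$. This gives $\lambda H(f)\ge I^\uparrow(\lambda)$. ∎

## References

1. I. Adan, B. Hathaway and V. Kulkarni, On first-come, first-served queues with two classes of impatient customers, *Queueing Syst.* 91 (2019).
2. R. Atar, W. Kang, H. Kaspi and K. Ramanan, Large-time limit of nonlinearly coupled measure-valued equations that model many-server queues with reneging, arXiv:2107.05226.
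3. F. Baccelli and G. Hébuterne, On queues with impatient customers, in *Performance '81*, North-Holland, 1981.
4. C. Chan, V. Farias and G. Escobar, The impact of delays on service times in the intensive care unit, *Management Sci.* 63 (2017).
5. B. D'Auria, I. Adan, R. Bekker and V. Kulkarni, An $M/M/c$ queue with queueing-time dependent service rates, arXiv:2107.04557.
6. J. Dong, Metastability in queues, *Queueing Syst.* 100 (2022).
7. J. Dong, P. Feldman and G. Yom-Tov, Service systems with slowdowns: potential failures and proposed solutions, *Oper. Res.* 63 (2015), 305–324.
8. M. Freidlin and A. Wentzell, *Random Perturbations of Dynamical Systems*, 3rd ed., Springer, 2012.
9. D. Goldsztajn, F. Paganini and A. Ferragut, Measure-valued fluid limits for partial service queues with correlated patience and service times, arXiv:2608.23756.
10. M. Hirsch, Systems of differential equations that are competitive or cooperative II: convergence almost everywhere, *SIAM J. Math. Anal.* 16 (1985).
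11. J. Jiang, X. Sheng and Y. Wang, Stochastic stability of monotone dynamical systems. I. The irreducible cooperative systems, arXiv:2412.19977.
12. J. Kiefer and J. Wolfowitz, On the theory of queues with many servers, *Trans. Amer. Math. Soc.* 78 (1955).
13. P. Moyal and O. Perry, Many-server limits for service systems with dependent service and patience times, *Queueing Syst.* 100 (2022).
14. A. Puhalskii, Moderate deviations of many-server queues, idempotent processes and quasipotentials, arXiv:2503.20494.
15. J. Selen, I. Adan, V. Kulkarni and J. van Leeuwaarden, The snowball effect of customer slowdown in critical many-server systems, *Stoch. Models* 32 (2016); arXiv:1502.02856.
16. C. Wu, A. Bassamboo and O. Perry, Service system with dependent service and patience times, *Management Sci.* 65 (2019), 1151–1172.
17. C. Wu, A. Bassamboo and O. Perry, When service times depend on customers' delays: a relationship between two models of dependence, *Oper. Res.* 70 (2022), 3345–3354.
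18. L. Yu and O. Perry, Many-server heavy-traffic limits for queueing systems with perfectly correlated service and patience times, arXiv:2008.12890.
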